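# Aging with rigid event statistics in a driven dissipative system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the aging of the noisy ball and spring automaton of charge density wave theory from its update rule. For weak noise and weak coupling the state follows a deterministic path, with an error independent of system size. This path gives the logarithmic decay and an explicit reset law. The events are not log-Poisson: their number grows as $\ln t$, but its fluctuations stay bounded. Moving clusters reach a log-periodic aging state, whose residence times have a log-normal tail and whose low noise limit is the critical sand pile.

## Introduction

Coppersmith and Littlewood [1] traced the memory of pulsed charge density waves to a simple automaton with very many attractors. Tang, Wiesenfeld, Bak, Coppersmith and Littlewood (TWBCL) [2] found that its dynamics picks out the least stable ones, an observation which led to self-organized criticality (SOC) [3]. Sibani and Littlewood [4] proposed that such marginal states are left at records of the noise, so that the events form a Poisson process in $\ln t$. Sibani and Andersen [5] simulated the noisy automaton. They found logarithmic relaxation with an unexplained oscillation, residence times comparable to the age, resets, and approximately log-Poisson events, and they gave a heuristic account based on records.

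Log-Poisson statistics has since been applied to spin glasses, colloids and crumpled sheets [6–8]. A competing description uses thermal avalanches and a stability gap growing as $\ln t$ [9,10]. A recent alternative postulates independent but non-exponential log-waiting times [11]. In that model, as in record dynamics, the variance of the event count grows as $\ln t$. These theories rest on scaling arguments, simulations or an assumed event process. We know of no earlier derivation of the event statistics of the TWBCL model.

Below we prove the decay and reset laws suggested in Ref. [5] and replace the log-Poisson hypothesis by the actual statistics. Several ingredients have a history. The limiting path is Moreau's sweeping process [12], whose relatives describe collapsing sand piles [13] and rate independent limits of jump processes [14]. Bounded variance is known for the one-variable self-correcting process [15] and, with log-periodic corrections, for approximate counting [16]. The multivariate process that we meet is a linked stress release model [17]. Our fluctuation bound uses a potential of the kind introduced for meeting times of random walks [18].

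## The TWBCL model

The aging of this model has two levels. On the large scale the noise acts deterministically: it shrinks the hypercube of attractors, whose faces drag the state along. On the scale of single jumps, the springs compensate for every early or late jump, so that fluctuations do not accumulate.

Place $M\ge2$ balls on a connected graph with degrees $d_j\le D$. This includes free and periodic arrays in any dimension. Let $(\Delta y)_j=\sum_{i\sim j}(y_i-y_j)$, and let $A=-\Delta$ have pseudo-inverse $A^+$. An integer drive only translates the array, so we omit it. The integer positions evolve by

$$y_j(t+1)=y_j(t)+\xi_j(t),\qquad \xi_j=\operatorname{nint}(x_j+N_j),\qquad x=K\Delta y. \tag{1}$$

Attractors lie in the hypercube $|x_j|\le1/2$. The degree of phase organization is $\|x\|=M^{-1}\sum_j|x_j|$. We write $u=Ky$, and $\langle\cdot\rangle$ for the noise average.

The kicks $N_j(t)$ are independent, with a common positive, even, log-concave density $f$. Put $T(v)=\operatorname{Prob}(|N|>v)$, $a=1/(2f(0))$ and $q=e^{-1/a}$. The typical record $s(t)$ is defined by $T(s(t))=1/t$ for $t\ge1$, with $s(0)=0$. By log-concavity, the hazard rate $\chi=-T'/T$ is non-decreasing from $\chi(0)=1/a$. Hence, for $v,v'\ge0$,

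$$T(v+v')\le e^{-\chi(v)v'}\,T(v),\qquad s'(t)=\frac1{t\chi(s(t))}\le\frac at. \tag{2}$$

The *exponential noise* of Ref. [5] has $T(v)=e^{-v/a}$ and $s(t)=a\ln t$.

Let $\rho(s)=1/2-s$ for $0\le s<1/2$, and let a dot denote $d/ds$. The deterministic path $U(s)$ is defined by

$$X=\Delta U,\qquad |X_j|\le\rho,\qquad X_j\dot U_j=\rho\,|\dot U_j|. \tag{3}$$

Thus a ball moves only when it is *saturated*, $|X_j|=\rho$, and then in the direction of $X_j$.

Moreau's theorem [12] concerns a closed convex set in a Hilbert space which is Lipschitz in $s$ for the Hausdorff distance. From each initial point in the set there is a unique Lipschitz path which stays in the set and has $-\dot X$ in its outward normal cone for almost all $s$. For the zero-sum vectors in the shrinking cube, with scalar product $X\cdot A^+X'$, this is Eq. (3). So $X$ exists and is unique, and we take any corresponding $U$.

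If $\max_jU_j(0)-\min_jU_j(0)\le H$, then

$$\max_j|X_j(s)|=\min\{\rho(s),\,\max_j|X_j(0)|\},\qquad |\dot U_j|\le H/\rho. \tag{4}$$

The first relation holds because a point strictly inside the cube, followed backward in $s$, stays inside and at rest.

For the second, $X_j/\rho$ is extremal at a saturated ball, so its derivative vanishes there for almost all $s$. Hence $h=U+\rho\dot U$ is harmonic at saturated balls and equals $U$ at the others. By the maximum principle, $\min U\le h_j\le\max U$. If all balls are saturated, $h$ is constant, and the same bounds hold because both signs of $X_j$ occur. Since $\dot U=(h-U)/\rho$, the range of $U$ cannot grow, and the bound follows.

## Noisy relaxation properties

**The decay law.** Define $\mathcal E(v)=v\cdot Av/2M$ and

$$\mathcal D(t)=\mathcal E\big(u(t)-U(s(t))\big),\qquad \varepsilon=K+a\ln(2+a/K).$$

Fix $0<\eta<1/2$ and let $s(t_\eta)=1/2-\eta$. *There is a constant $C$, depending only on $D$, $H$ and $\eta$, such that for $\varepsilon\le1/C$ and all $b>0$,*

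$$\max_{t\le t_\eta}\langle\mathcal D(t)\rangle\le C(\mathcal D(0)+\varepsilon),\qquad \operatorname{Prob}\Big(\max_{t\le t_\eta}\mathcal D(t)>b\Big)\le\frac{C(\mathcal D(0)+\varepsilon)}b. \tag{5}$$

For any initial attractor we may take $U(0)=u(0)$. Since $M^{-1}\sum_j(x_j-X_j)^2\le4D\mathcal D$, the mean error in $\|x\|\approx\|X\|$ is then $O(\sqrt\varepsilon)$, uniformly in $M$.

To prove Eq. (5), set

$$V=2H/\eta,\quad \kappa=4KD,\quad t_0=1+8Va/K,\quad s_t=s(t+t_0),\quad \delta_t=s_{t+1}-s_t.$$

By Eq. (2), $0\le s_t+\kappa-s(t)\le C\varepsilon$. For small $\varepsilon$ we therefore have $|\dot U_j|\le V$ wherever needed, as well as $KD\le1/4$ and $a\le1/2$. The quantity $Z_t=\mathcal E(u(t)-U(s_t+\kappa))$ obeys $Z_0\le2\mathcal D(0)+C\varepsilon^2$ and $\mathcal D(t)\le2Z_t+C\varepsilon^2$.

We bound the mean increment of $MZ_t$, given $y(t)$, ball by ball. By symmetry take $x_j=r\ge0$, and put $\zeta=r-1/2+s_{t+1}$.

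First advance $U$ at fixed $u$. The derivative of $M\mathcal E$ is $(x-X)\cdot\dot U$. By Eq. (3), ball $j$ contributes at most $(\zeta_++\kappa)V\delta_t$, where $\zeta_+=\max(\zeta,0)$.

Next advance $u$. As $A\le2D$, ball $j$ contributes at most $-K\xi(r-X_j)+K^2D\xi^2$, where now $r-X_j\ge\zeta+\kappa$. By Eq. (2), negative values of $\xi$ contribute at most $CK\,T(1/2)$ on average. For positive values, let $P_k=\operatorname{Prob}(\xi\ge k)$ and $p=\sum_{k\ge1}P_k$. Beyond the first integer $k\ge r+1/2$, the $P_k$ fall by at least a factor $q$ at each step. Hence

$$\langle\xi_+^2\rangle=\sum_{k\ge1}(2k-1)P_k\le(2r+3)p\le(2\zeta+4)p.$$

The total contribution of ball $j$ is thus at most

$$\kappa V\delta_t+CK\,T(1/2)+\big[\zeta_+V\delta_t-K(1-2KD)p\zeta\big]. \tag{6}$$

There are three cases for the bracket.

- If $\zeta\le0$, then $p\le e^{-\chi(s_{t+1})|\zeta|}/(t+1+t_0)$. The bracket is at most $Ks'(t+1+t_0)\le K\delta_t$.
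- If $0<\zeta\le a\ln t_0$, it is at most $V\delta_t\,a\ln t_0$.
- If $\zeta>a\ln t_0$, then $p\ge P_1\ge t_0/[2(t+1+t_0)]$. So $Kp/2\ge Va/(t+t_0)\ge V\delta_t$, and the bracket is not positive.

The mean increment of $Z_t$ is therefore at most $C\varepsilon\delta_t+CK\,T(1/2)$. Since $t_\eta T(1/2)\le1$, these bounds sum to at most $C\varepsilon$. Adding their remaining sum to $Z_t$ gives a non-negative supermartingale. Its mean and its maximal inequality yield Eq. (5).

**The logarithmic slope.** From now on the noise is exponential, and $\theta=K/a$. By the *weak coupling limit* we mean $a\to0$ at fixed $\theta$, on a fixed graph, with $u(0)\to U(0)$.

Fix $0<\delta<\eta$. In this limit, with probability tending to one,

$$|x_j(t)-X_j(s(t))|\le\delta,\qquad |N_j(t)|\le s(t)+\delta\qquad\text{for all } j \text{ and } t\le t_\eta. \tag{7}$$

The first bound follows from Eq. (5). The second fails with probability at most $Me^{-\delta/a}(2+1/2a)$. Under Eq. (7), every jump has unit length, has the sign of $x_j$, and starts from $|x_j|\ge\rho-\delta$.

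Consider a chain or a ring. Let $n_w$ count the bonds with $X_i(0)X_j(0)\le0$, and let $n_0$ count the balls with $|X_j(0)|<\rho(s)$. *Then*

$$\Big(1-\frac{2n_w+n_0}M\Big)\Big(\frac12-s\Big)\le\|X(s)\|\le\frac12-s. \tag{8}$$

A corner of the hypercube has $n_0=0$. The law $\|x\|\approx1/2-a\ln t$ proposed in Ref. [5] thus holds with a relative correction of at most twice the initial density of domain walls.

We prove Eq. (8) by following the automaton up to $t=e^{s/a}$ under Eq. (7), with $\delta$ small. Call a ball *weak* if $|x_j|<\rho(s)-2\delta$. Call a bond a *wall* if its ends have opposite signs, zero counting as positive. Let $J$ be the number of walls plus the number of weak balls touching no wall.

Split each time step into moves in which a jumping ball passes one unit $\pm K$ of its own sign to one neighbor $i$. For small $K$, jumping balls keep their signs and do not become weak. If $i$ has the sign of the donor, $|x_i|$ grows. If it has and keeps the opposite sign, it touches a wall.

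If $i$ changes sign, either the wall moves to the other side of $i$, or walls disappear. In the latter case two walls vanish and at most two weak balls lose contact with a wall. At a free end both numbers are one.

So neither $J$ nor the number of walls ever increases. A wall touches two balls, so at most $2n_w+n_0$ balls are weak. Letting $a\to0$ and then $\delta\to0$ gives Eq. (8).

**Resets.** At age $t_w\le t_\eta$, change $K$ to $\gamma K$, with $\gamma\rho(s_w)\le1/2$ and $s_w=a\ln t_w$. Let $t'$ be the time since the change, and $s'=a\ln t'$. The solution of Eq. (3) starting at $\gamma U(s_w)$ is

$$\gamma\,U\big(\max\{s_w,\ 1/2-\rho(s')/\gamma\}\big),$$

as substitution shows. By the Markov property and Eq. (5), the automaton follows this path. If it was relaxing before the change, it rests until $\rho(s')=\gamma\rho(s_w)$, that is, until

$$t'=t_{\rm eff}=t_w^{\gamma}\,e^{-(\gamma-1)/2a}. \tag{9}$$

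This gives the apparent age to leading order in its logarithm. Stiffening lowers it and softening raises it. The positions $y$ then continue along their old path, so a reset changes only the clock.

**Fluctuations.** Put $\Phi_{ik}=M(\max_lA^+_{ll}-A^+_{ik})$. The next bound involves no limit. *For $a\le1/4$, $KD\le1/4$, every initial state and every time,*

$$\sqrt{\operatorname{Var}[y_i(t)-y_k(t)]}\le4\max(D,1/\theta)\,\Phi_{ik}+\tfrac12. \tag{10}$$

Hence $M\|x\|/K$ has a variance bounded in terms of the graph and $\theta$ alone, although its mean can change by an amount of order $1/K$.

The dependence on $M$ disappears when unsaturated balls are spread through the array. Suppose that for each $s\le1/2-\eta$, every ball is within distance $R$ of one with $|X_j(s)|\le\rho(s)-b$, where $b>0$. Suppose also that $|u_j(0)-U_j(0)|\le K$. *Then, for $a\le1/C$ and $t\le t_\eta$,*

$$\operatorname{Var}y_j(t)\le C,\qquad C=C(D,H,\eta,R,b,\theta). \tag{11}$$

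Both bounds come from a closed inequality for exponential moments. Put $\lambda=2\max(1,D\theta)$, so that $2\le\lambda\le1/2a$. Let $\psi(x)=\langle e^{\lambda\operatorname{nint}(x+N)}\rangle$ and $\ell=\ln\psi$.

As a function of $v=e^{x/a}$, the probability that $x+N>k-1/2$ is $v/2v_k$ for $v\le v_k=e^{(k-1/2)/a}$, and $1-v_k/2v$ above. It is increasing and concave. The function $\psi$ is a positive combination of these probabilities, so it is positive, increasing and concave in $v$. In particular $0\le\ell'\le1/a$.

Also $\psi(x+1)=e^\lambda\psi(x)$, and for $|x|\le1/2$,

$$\psi(x)=1+\alpha e^{x/a}-\beta e^{-x/a},\qquad \alpha=\frac{\sqrt q\,(e^\lambda-1)}{2(1-qe^\lambda)},\quad \beta=\frac{\sqrt q\,(1-e^{-\lambda})}{2(1-qe^{-\lambda})}. \tag{12}$$

Since $q\le e^{-2\lambda}$, we have $\alpha\le\sqrt q\,e^\lambda/2$ and $\beta\ge0.4\sqrt q$, whence $\alpha\le e^{2\lambda}\beta$. We claim that

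$$\ell(x)+\ell(x')\le(x+x'+2a\lambda)_+/a. \tag{13}$$

By the bound on $\ell'$, it suffices to show $\psi(x)\psi(x')\le1$ when $x+x'=-2a\lambda$. Opposite integer shifts of $x$ and $x'$ let us take $|x|\le1/2$. If $x'\ge-1/2$, then

$$\psi(x)+\psi(x')-2=(\alpha-e^{2\lambda}\beta)(e^{x/a}+e^{x'/a})\le0,$$

and the product is at most one. Otherwise $x$ and $x'+1$ both lie in $[1/2-2a\lambda,1/2]$, and

$$\psi(x)\psi(x')\le e^{-\lambda}(1+\alpha e^{x/a})(1+\alpha e^{(x'+1)/a}).$$

The right side is convex in $x$. At the endpoints it is at most $e^{-\lambda}(1+e^\lambda/2)(1+e^{-\lambda}/2)<1$. This proves Eq. (13).

Now let $\Lambda_{ik}=\ln\langle e^{\lambda(y_i-y_k)}\rangle$, and let $\Delta_1,\Delta_2$ act on the first and second index. For $i\ne k$, denote by $\langle\cdot\rangle_*$ the normalized average with weight $e^{\lambda(y_i-y_k)}$. One time step multiplies $e^{\Lambda_{ik}}$ by $\langle\psi(x_i)\psi(-x_k)\rangle_*$. We have

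$$\lambda(y_i-y_k)+2x_i/a=(\lambda-2\theta d_i)(y_i-y_k)+2\theta\sum_{l\sim i}(y_l-y_k).$$

The coefficients on the right are non-negative and sum to $\lambda$. Hölder's inequality therefore gives

$$\langle e^{2x_i/a}\rangle_*\le\exp\big[(2\theta/\lambda)\Delta_1\Lambda_{ik}\big].$$

The same holds for $-x_k$ with $\Delta_2$.

Tangents of $\psi$ as a function of $v$ have non-negative coefficients. By Minkowski's inequality, the root mean square of $\psi$ is thus at most its value at the root mean square of $v$. The Cauchy–Schwarz inequality now yields

$$\Lambda_{ik}(t+1)\le\Lambda_{ik}+\ell\Big(\frac K\lambda\Delta_1\Lambda_{ik}\Big)+\ell\Big(\frac K\lambda\Delta_2\Lambda_{ik}\Big). \tag{14}$$

Add the inequality for $\Lambda_{ki}$ and use Eq. (13). For $\Sigma_{ik}=\Lambda_{ik}+\Lambda_{ki}$ this gives

$$\Sigma_{ik}(t+1)\le\Sigma_{ik}+\frac\theta\lambda\sum_{m=1,2}\Big(\Delta_m\Sigma_{ik}+\frac{2\lambda^2}\theta\Big)_+. \tag{15}$$

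The function $\Phi$ is non-negative, and $\Delta_m\Phi_{ik}=-1$ for $i\ne k$. Let $\bar\Sigma=2\lambda^2\Phi/\theta$. Initially, and always on the diagonal, $\Sigma=0\le\bar\Sigma$.

If $\Sigma\le\bar\Sigma$ at time $t$, each parenthesis in Eq. (15) equals $\Delta_m(\Sigma-\bar\Sigma)_{ik}\le D(\bar\Sigma-\Sigma)_{ik}$. Since $2D\theta\le\lambda$, the bound persists at $t+1$.

For $Y=y_i-y_k$, Jensen's inequality then gives $\langle e^{\pm\lambda(Y-\langle Y\rangle)}\rangle\le e^{\bar\Sigma_{ik}}$. Hence $\cosh(\lambda\sqrt{\operatorname{Var}Y})\le e^{\bar\Sigma_{ik}}$, which implies Eq. (10).

For Eq. (11), repeat the derivation of Eq. (14) without $y_k$. It gives $(K/\lambda)\ln\langle e^{\pm\lambda y_j}\rangle\le g^\pm_j$, where $g^\pm$ are the iterates from $\pm u(0)$ of the order preserving map

$$(\mathcal Tg)_j=g_j+(K/\lambda)\,\ell(\Delta g_j).$$

In particular $g^++g^-\ge0$. For small $a$, Eq. (12) gives

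$$\ell(x)\le Ce^{(x-1/2)/a}\quad(x\le1/2),\qquad \ell(-x)\le-\tfrac14\min(1,e^{(x-1/2)/a})\quad(x\ge\eta/2).$$

By Eq. (4), we can cut the time range into at most $C$ intervals with the following property. On each, a fixed set of *anchors* has $|X_j|\le\rho-b/2$ and lies within distance $R$ of every ball. Let $\omega$ be the mean time to reach the anchors for a random walk with unit rate per bond. Then $0\le\omega\le C$, and $\Delta\omega=-1$ off the anchors.

For a small fixed $\epsilon>0$, put $\bar g=U(s(t))+\epsilon\omega+\epsilon s(t)$. We check that $\bar g(t+1)\ge\mathcal T\bar g(t)$ for $t\ge\max(1,4\lambda V/\theta)$ and small $a$.

Everywhere $\Delta\bar g_j\le\rho-\epsilon$, so $\mathcal T$ adds at most $CKe^{-\epsilon/a}/t\le\epsilon[s(t+1)-s(t)]$. This suffices unless $U_j$ decreases during the step. In that case $j$ is not an anchor, and $\Delta\bar g_j\le-\rho-\epsilon/2$. Then $\mathcal T$ subtracts at least $(K/4\lambda)\min(1,e^{\epsilon/2a}/t)\ge Va/t$, which also suffices.

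The omitted initial steps move $g^\pm$ and $U$ by $O(K)$. Comparison with $\bar g$ plus a constant on successive intervals, together with symmetry, gives $g^\pm\le\pm U+C\epsilon$. Since $g^++g^-\ge0$, we get $|g^\pm\mp U|\le C\epsilon$. Choose $\epsilon$ so that $|\Delta g^\pm|\le\rho-b/4$ at the anchors.

The sum $G=g^++g^-$ then grows by at most $CKe^{-b/4a}/t$ per step at an anchor. Elsewhere it grows by at most $(\theta/\lambda)(\Delta G+2a\lambda)_+$, by Eq. (13). The induction used for Eq. (15) bounds $G$ on each interval by its initial maximum plus

$$2a\lambda\omega+CKe^{-b/4a}\sum_{1\le t'<t}1/t'.$$

Hence $G\le CK$, that is, $\langle e^{\lambda y_j}\rangle\langle e^{-\lambda y_j}\rangle\le C$. This proves Eq. (11).

**The number of events.** As in Ref. [5], an event is a new minimum of $\|x\|$. Let $n_e$ count the events with $s_1\le a\ln t\le s_2$, where $0<s_1<s_2<1/2$. Assume that on $[s_1,s_2]$ no $X_j$ vanishes, some ball $k$ stays unsaturated, and $\|X\|$ is not constant.

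*In the weak coupling limit, $Kn_e$ tends to a positive constant. With probability tending to one, $n_e$ equals a random variable of bounded variance.* A Poisson count would instead spread over a range of order $K^{-1/2}$.

Indeed, under Eq. (7) a jump lowers $|x_j|$ by $Kd_j$ and raises the other $|x_i|$ by at most as much in total. So $\|x\|$ never increases. For small $\delta$, the signs $\sigma_j$ of $x_j$ are constant in the window, and ball $k$ rests.

While $|x_j-X_j|\le\delta$, a ball jumps with probability at most $e^{\delta/a}/t$. Simultaneous jumps in the window therefore have probability $O(e^{(2\delta-s_1)/a})\to0$. A single jump is an event exactly when the ball has a neighbor of opposite sign.

Thus $n_e$ is the sum over those balls of the increments of $\sigma_j(y_j-y_k)$, and Eqs. (5) and (10) apply. The limit of $Kn_e$ is positive because an event lowers $M\|x\|$ by at most $2DK$.

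**The aging state.** We next identify the process which replaces the log-Poisson one. Let $S$ be a set of balls with $X_j=\sigma_j\rho$ throughout $[s_1,s_2]\subset(0,1/2)$, whose outside neighbors stay unsaturated. Let $B_{ij}=\sigma_iA_{ij}\sigma_j$ on $S$.

By Eq. (3), the speeds $\phi_j=\sigma_j\dot U_j\ge0$ solve $B\phi=\mathbf1$. We call $S$ a *moving cluster* if this equation has a strictly positive solution $\phi$. Define

$$\nu=\frac1\theta\sum_{j\in S}\phi_j,\qquad \tau=\frac1\theta\ln\frac{\theta t}2-\frac1{2K},\qquad z_j=\frac{\sigma_jx_j}K+\tau. \tag{16}$$

The matrix $B$ is positive definite unless $S$ is the whole array. In that case its kernel is spanned by $\sigma$, which is orthogonal to $z$ and to $\mathbf1$. We always work in the range of $B$.

Consider the process in the time $\tau$ with generator

$$\mathcal LF=\sum_j\partial_jF+\sum_je^{\theta z_j}\,[F(z-Be_j)-F(z)]. \tag{17}$$

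It conserves the class of the integer vector $z-\tau\mathbf1$ modulo $B\mathbb Z^S$, and there are finitely many classes. Let $\Pi$ be the least positive integer with $\Pi\mathbf1\in B\mathbb Z^S$. As checked below, each class carries a unique state of period $\Pi$ in $\tau$.

*In the weak coupling limit, for any $s_3\in(s_1,s_2)$, the law of the whole path $z$ on $s_3\le a\ln t\le s_2$ approaches a mixture of these periodic states in total variation.* Two-time functions of the cluster therefore depend only on $t/t_w$ and on $\ln t_w$ modulo $\Pi K/a$.

*In each periodic state, the number $n$ of jumps between any two times $t_1<t_2$ satisfies*

$$\operatorname{Prob}\big(|n-\nu\ln(t_2/t_1)|>m\big)\le Ce^{-m^2/8\nu}. \tag{18}$$

*The time $t_r$ from age $t_w$ to the next jump satisfies, as $\mu\to\infty$ and uniformly in $t_w$,*

$$\ln\operatorname{Prob}(t_r>\mu t_w)=-\frac\nu2\ln^2\mu+O(\ln\mu\,\ln\ln\mu). \tag{19}$$

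Constants here depend on the cluster and on $\theta$. A log-Poisson process would give a power law in place of Eq. (19), even if each of its events were an instantaneous avalanche.

The periodic states are obtained by a standard Lyapunov argument. Let $Q=z\cdot B^+z/2$ and $W=e^{\theta Q}$. A jump at $j$ changes $Q$ by $d_j/2-z_j$, and $\sum_j\partial_jQ=\phi\cdot z$. Since all $\phi_j>0$,

$$\mathcal LW=W\sum_j\big(\theta\phi_jz_j+e^{\theta d_j/2}-e^{\theta z_j}\big)\le(C-c|z|)\,W \tag{20}$$

for some $c>0$. Thus $\mathcal LW\le C-W$, and the process does not explode. The function $F=\exp\sqrt{1+\theta Q}$ is increasing and concave in $W$, so Eq. (20) also gives $\mathcal LF\le C-cF$.

Sampled at multiples of $\Pi$, the process is a countable Markov chain. Any two states of a class can be joined in every sufficiently large number $m$ of periods, because the required jump numbers are $m\Pi\phi+O(1)>0$. The chain is therefore irreducible and aperiodic. By Eq. (20) it is positive recurrent, and its limiting state has $\langle W\rangle\le C$ at all $\tau$.

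In the original time $t$, process (17) has jump rates $\frac12e^{(\sigma_jx_j-1/2)/a}$. These equal the forward jump probabilities of Eq. (1). Start both processes from the same state at $t=\lceil e^{s_1/a}\rceil$, and fix a small $\delta<s_1/2$.

While all $|x_j-X_j|\le\delta$, the rates are at most $e^{\delta/a}/t$, and a jump multiplies them by at most $e^\theta$. Backward jumps, longer jumps and jumps of outside neighbors have probability at most $Ce^{-\delta/a}/t$ per step. A step by step coupling thus fails with probability at most

$$o(1)+C\sum_t\Big(\frac{e^{2\delta/a}}{t^2}+\frac{e^{-\delta/a}}t\Big)\longrightarrow0,$$

where the sum runs over the window.

At the start, $K|z|\to0$ in probability by Eq. (5). The midpoint of $[s_1,s_3]$ is reached after a time $\tau$ of order $1/K$, so $\mathcal LF\le C-cF$ makes $z$ tight there. Convergence of the Markov chain during the second half proves the total variation statement.

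For the statistics, the Cauchy–Schwarz inequality gives $(\phi\cdot z)^2\le2\theta\nu Q$. Therefore

$$\big\langle e^{(\phi\cdot z)^2/2\nu}\big\rangle\le C. \tag{21}$$

Each jump lowers $\phi\cdot z$ by one, so $n=\nu\ln(t_2/t_1)+\phi\cdot[z(t_1)-z(t_2)]$. Equation (18) follows.

The rates in the time $t$ are constant between jumps. Hence

$$\operatorname{Prob}(t_r>\mu t_w)=\Big\langle\exp\Big(-\frac\mu\theta\sum_je^{\theta z_j}\Big)\Big\rangle .$$

Put $v=-\phi\cdot z/\nu$. It is a weighted mean of the $-\theta z_j$, so the sum is at least $e^{-v}$. Split the average at $v_0=\ln\mu-3\ln\ln\mu$. By Eq. (21), it is at most $Ce^{-\nu v_0^2/2}+e^{-(\ln\mu)^3/\theta}$. This is the upper bound in Eq. (19).

For the lower bound, go back one unit of $\tau$, where $|z|\le C$ with probability at least $1/2$. During that unit, prescribe exactly the jumps of the vector $\lfloor r\phi\rfloor$, in their order, as $r$ runs from $0$ to $r_*=\theta^{-1}\ln\mu$. There are $n=O(\ln\mu)$ of them.

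When the jump labelled $r$ is due, $z=-r\mathbf1+O(1)$. Its rate is at least $e^{-\theta r-C}$, and the total rate is at most $C$. The sequence thus has probability at least $e^{-C(n+1)-\theta\sum r}/n!$, where

$$\theta\sum r=\frac{\theta r_*^2}2\sum_j\phi_j+O(r_*)=\frac\nu2\ln^2\mu+O(\ln\mu).$$

At its end all $\mu e^{\theta z_j}\le C$. This completes the proof of Eq. (19).

**Oscillations and SOC.** Suppose all signs in $S$ agree, so that $B$ is the toppling matrix of a sand pile on $S$. *As $\theta\to\infty$, at each non-integer $\tau$, the heights $d_j+\lfloor z_j\rfloor$ of a periodic state converge in probability to the recurrent sand pile configuration of their class.*

To see this, let $\widetilde W=\exp Q(z+d/2)$, with $d$ the vector of degrees. A jump at $j$ multiplies it by $e^{-z_j}$. For $\theta\ge1$ we have $e^{\theta z}(e^{-z}-1)\le1-e^z$. So $\mathcal L\widetilde W\le C-\widetilde W$ uniformly in $\theta$, and the periodic states are uniformly tight.

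Between integer values of $\tau$, a ball with $z_j<0$ has integrated rate at most $1/\theta$, while the rate of a ball with $z_j>0$ diverges. From any fixed state, the limiting dynamics therefore adds one grain to every site at each integer $\tau$ and relaxes the pile. By Dhar's theory [19], relaxation is independent of the toppling order, sufficiently many such additions give a recurrent configuration, and each class contains exactly one of these. Together with tightness, this proves the claim.

For $a\ll K$ the cluster thus relaxes in a staircase, with steps spaced by $K/a$ in $\ln t$. This provides an explanation for the oscillation reported in Ref. [5], and for its prominence at low noise.

One example meets all the hypotheses used above. On a ring, repeat a pattern of $L$ balls with $X=\rho$, one with $X=\rho/2$, $L+1$ with $X=-\rho$, and one with $X=\rho/2$. Equation (3) is solved by $U=0$ at the single balls, and by $U_j=-\rho\,j(L+1-j)/2$ and $U_j=\rho\,j(L+2-j)/2$ on the two domains. Equation (11) applies for any number of repetitions.

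In this example a domain of $L$ balls has $\nu=aL(L+1)(L+2)/12K$. Its period in $\ln t$ is $K/a$ for even $L$ and $2K/a$ for odd $L$.

## Summary and conclusion

Noise adaptation correctly describes the mean behavior of the TWBCL model. The state is carried by a hypercube which shrinks with the typical noise record, for any log-concave noise and uniformly in system size. For exponential noise, this gives the logarithmic law (8) in one dimension and the apparent age (9) after a reset.

Record statistics does not describe the fluctuations. Event counts fluctuate by a bounded amount, moving clusters have discrete scale invariance, and long residence times have a log-normal tail. Its coefficient is half the logarithmic jump rate, a relation with no adjustable parameter.

The results have limits. Apart from Eq. (10), they concern small $K$ and $a$, and the constants are too crude for numerical use at the parameters of Ref. [5]. The event count and the aging state are treated on a fixed graph, and the aging state requires positive speeds. Pulsed noise, and resets which throw the state outside the hypercube, are not covered.

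We expect a superposition of many clusters to look Poissonian over short intervals, which would account for the exponential log-waiting times seen in simulations. The variance of the count over windows much longer than $K/a$ in $\ln t$ should separate the two descriptions.

## References

1. S. N. Coppersmith and P. B. Littlewood, Phys. Rev. B **36**, 311 (1987).
2. C. Tang, K. Wiesenfeld, P. Bak, S. Coppersmith and P. Littlewood, Phys. Rev. Lett. **58**, 1161 (1987).
3. P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).
4. P. Sibani and P. B. Littlewood, Phys. Rev. Lett. **71**, 1482 (1993).
5. P. Sibani and C. M. Andersen, arXiv:cond-mat/0011462.
6. S. Boettcher, D. M. Robe and P. Sibani, Phys. Rev. E **98**, 020602 (2018).
7. P. Sibani, S. Boettcher and H. J. Jensen, arXiv:2008.12684.
8. S. Boettcher and P. A. Gago, arXiv:2312.12254.
9. D. Shohat, Y. Friedman and Y. Lahini, Nat. Phys. **19**, 1890 (2023).
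10. D. J. Korchinski, D. Shohat, Y. Lahini and M. Wyart, Phys. Rev. X **15**, 031024 (2025).
11. C. Li, Z. Li, Y. Li, H. Liu and X. C. Xie, arXiv:2607.25374.
12. J. J. Moreau, J. Differential Equations **26**, 347 (1977).
13. L. C. Evans, M. Feldman and R. F. Gariepy, J. Differential Equations **137**, 166 (1997).
14. G. A. Bonaschi and M. A. Peletier, Contin. Mech. Thermodyn. **28**, 1191 (2016).
15. V. Isham and M. Westcott, Stochastic Process. Appl. **8**, 335 (1979).
16. P. Flajolet, BIT **25**, 113 (1985).
17. M. Bebbington and D. S. Harte, J. Appl. Probab. **38A**, 176 (2001).
18. D. Coppersmith, P. Tetali and P. Winkler, SIAM J. Discrete Math. **6**, 363 (1993).
19. D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990).
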